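\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cB {\mathcal B}
\def \cC {\mathcal C}
\def \cN {\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Dvoretzky's theorem below the concentration bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milman's version of Dvoretzky's theorem yields $k$-dimensional subspaces that are Euclidean up to an error of order $\sqrt{k/d}$, where $d$ is the critical dimension of the norm. We show that for every norm this bound may be multiplied by $d^{-c/k}$, and that this is optimal up to logarithmic factors and the value of $c$. We obtain two-sided estimates of the same kind for spaces of a given volume ratio and for the quotient-of-subspace theorem.
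\end{abstract}

\section{Introduction}

Dvoretzky's theorem \cite{Dv} guarantees that a normed space of high dimension has subspaces that are almost Euclidean. This paper is about the size of the error. For a finite-dimensional real normed space $X$ and an integer $k \geq 2$, let $\eps(X,k)$ be the least $\eps \in [0,1]$ for which some linear map $T: \RR^k \to X$ satisfies
$$ (1-\eps) |x| \leq \| T x \| \leq |x| \qquad \qquad (x \in \RR^k). $$
When $X = (\RR^n, \| \cdot \|)$, its {\it critical dimension} is $d = (\EE \| Z \| / b)^2$, where $Z$ is a standard Gaussian vector in $\RR^n$ and $b = \max_{|x| = 1} \| x \|$. The basic estimate is due to V. Milman \cite{M71}, with a logarithmic factor that was later removed by Gordon \cite{G} and by Schechtman \cite{S89}:

\begin{theorem}[Milman's theorem] If $X$ has critical dimension $d$, then for any $k \geq 2$,
\begin{equation} \eps(X,k) \leq C \sqrt{k/d}, \label{eq_milman} \end{equation}
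where $C > 0$ is a universal constant.
\label{thm_milman}
\end{theorem}

Inequality (\ref{eq_milman}) is what the concentration of measure gives for a random subspace. An example of Figiel, presented in \cite{S13}, shows that it is sharp when $k$ is large. For small $k$ better subspaces are known to exist in two situations.

\medskip The first is when $d$ is much smaller than $n$, as it is for the cube. Milman \cite{M88} conjectured that for fixed $k$ the error always decays as a power of $n = \dim X$. Klartag and Novikov \cite{KN} proved a weak form of this conjecture by topological means, with an unconditional norm in place of the Euclidean one. The conjecture was recently settled by Klartag and Moshe \cite{KM}, whose theorem gives
\begin{equation} \eps(X,k) \leq C \left( \frac{\log n}{n} \right)^{2/(k+1)}. \label{eq_km} \end{equation}
When $k \geq 3$ and $d$ is proportional to $n$, this is weaker than (\ref{eq_milman}).

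\medskip The second situation is that of particular spaces, where one may exploit a formula for the norm. The main example is $\ell_1^n$. For fixed $k$, Theorem \ref{thm_milman} requires $n$ to be of order $\eps^{-2}$, whereas up to logarithmic factors the correct order is
\begin{equation} \eps^{-2 + 6/(k+2)}, \label{eq_zonoid} \end{equation}
by the works of Bourgain, Lindenstrauss and Milman \cite{BLM}, Bourgain and Lindenstrauss \cite{BL} and Matou\v{s}ek \cite{Mat} on zonotopes. These constructions distribute points evenly on the sphere, and they depend on the norm being a sum over the coordinates. Our main result is that a gain of a power is available for {\it every} norm.

\begin{theorem} Let $0 < \alpha < 1$. If $X$ has critical dimension $d$, then for any $k \geq 2$,
$$ \eps(X,k) \leq C_\alpha \sqrt{k/d} \cdot d^{-\alpha/(2k)}, $$
where $C_\alpha > 0$ depends only on $\alpha$.
\label{thm_main}
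\end{theorem}

The new factor tends to zero exactly when $k = o(\log d)$. By Figiel, Lindenstrauss and Milman \cite{FLM}, an $n$-dimensional space of cotype $q$ has a position in which $d$ is at least a constant multiple of $n^{2/q}$. Hence for fixed $k$ their error bound $O(n^{-1/q})$ improves to $O(n^{-(1 + \alpha/k)/q})$. To our knowledge, no bound $o(n^{-1/2})$ was available for $k \geq 3$ even for the spaces that are $2$-isomorphic to $\ell_2^n$.

\medskip The gains in (\ref{eq_milman}) and in (\ref{eq_km}) can in fact be multiplied, if the space is described by its {\it volume ratio} \cite{ST}. This is the $n$-th root of the ratio between the volume of the unit ball and the volume of the largest ellipsoid inside it. It lies between $1$ and $\sqrt{n}$, and it does not exceed the Banach--Mazur distance to $\ell_2^n$.

\begin{theorem} Let $0 < \alpha < 1$. If $X$ is $n$-dimensional with volume ratio $v$, then for any $k \geq 2$,
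\begin{equation} \eps(X,k) \leq C_\alpha \, v \sqrt{k/n} \cdot (v \sqrt{n})^{-\alpha/k}. \label{eq_vr_up} \end{equation}
Conversely, for any $3 \leq k \leq n$ and $v \geq 2$ there is a space $X$ whose Banach--Mazur distance to $\ell_2^n$ is at most $v$, such that
\begin{equation} \eps(X,k) \geq \frac{c}{\log n} \cdot \min \left \{ n^{-2/(k-1)}, \ \frac{v}{\sqrt{n}} \cdot n^{-1/(k-1)} \right \}. \label{eq_vr_low} \end{equation}
\label{thm_vr}
\end{theorem}

For instance, fix $k \geq 3$ and let $v$ be of order $n^{1/2 - \theta}$ with $1/(k-1) \leq \theta \leq 1/2$. The earlier estimates give an error of $n^{-\beta + o(1)}$ with $\beta = \max \{ \theta, 2/(k+1) \}$. By Theorem \ref{thm_vr}, the best exponent $\beta$ that is valid for all such spaces satisfies
$$ \theta + \frac{1-\theta}{k} \leq \beta \leq \theta + \frac{1}{k-1}. $$
For spaces of bounded volume ratio, the dimension needed to achieve an error $\eps$ thus lies between $\eps^{-2 + 4/(k+1) + o(1)}$ and $\eps^{-2 + 2/(k+1) - o(1)}$. Comparing with (\ref{eq_zonoid}), we see that some spaces $2$-isomorphic to $\ell_2^n$ are worse than $\ell_1^n$ by a power of $n$.

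\medskip No assumption on the space is needed if quotients are allowed, as in Milman's quotient-of-subspace theorem \cite{M85}. Write $\eps_{QS}(X,k)$ for the minimum of $\eps(Y,k)$ over all quotients $Y$ of subspaces of $X$.

\begin{theorem} Let $0 < \alpha < 1$ and $2 \leq k \leq n$. Then
$$ \frac{c}{\log^3 n} \sqrt{k/n} \cdot n^{-12/(k-1)} \ \leq \ \sup_{\dim X = n} \eps_{QS}(X,k) \ \leq \ C_\alpha \sqrt{k/n} \cdot n^{-\alpha/(2k)}. $$
The lower bound holds for a space that is $2$-isomorphic to $\ell_2^n$, provided that $n \geq C$.
\label{thm_qs}
\end{theorem}

Since $\eps(X,k) \geq \eps_{QS}(X,k)$, the same example shows that Theorem \ref{thm_main} is optimal for all $2 \leq k \leq n$, up to logarithmic factors and the constant in the exponent. We have not determined this constant in any of the three theorems. We also do not improve upon (\ref{eq_km}) for the class of all $n$-dimensional spaces.

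\medskip The upper bounds rest on two ideas of other authors. Klartag and Moshe \cite{KM} sample a linear contraction uniformly at random, and show by averaging over rotations that it is nearly norm-preserving. Schechtman \cite{S89} showed that for a Gaussian matrix $T$, the process $x \mapsto \| Tx \|$ has subgaussian increments. We use a Gaussian matrix conditioned on the rare event that its operator norm is small, and observe that both arguments apply to it. The first then controls the coarse scales on the sphere, and the second controls the fine scales. Small-ball probabilities, which enter our estimate, were brought to bear on Dvoretzky's theorem by Klartag and Vershynin \cite{KV}. The lower bounds come from two random constructions, each followed by a union bound over a net.

\medskip We denote the Euclidean norm by $|\cdot|$, the scalar product by $\langle \cdot, \cdot \rangle$ and the unit sphere of $\RR^k$ by $S^{k-1}$. Logarithms are natural unless a base is indicated. The letters $c, C, c_0, C_1$ etc. stand for positive universal constants, and those without a subscript may differ between occurrences. A constant $C_\alpha$ depends on $\alpha$ alone.

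\section{A Gaussian matrix with a small operator norm}
\label{sec_upper}

All of our upper bounds follow from one estimate.

\begin{proposition} Let $X = (\RR^n, \| \cdot \|)$ satisfy $\| x \| \leq |x|$ for all $x$, and set $M = \EE \| Z \|$. Suppose that $a > 0$ and $m \geq 1$ are such that
$$ \PP( \| Z \| \leq a ) \leq e^{-m}. $$
Let $k \geq 2$ and $J = \lceil \log_2 (2kM/a) \rceil$. Then for any $0 < \alpha < 1$,
$$ \eps(X,k) \leq C_\alpha \, \frac{\sqrt{k}}{a} \left( \frac{m}{aJ} \right)^{-\alpha/k}. $$
\label{prop_main}
\end{proposition}

We work under the assumptions of the proposition until its proof is complete. Markov's inequality gives $\PP(\| Z \| \leq 2M) \geq 1/2 > e^{-m}$, so $a < 2M$ and $J \geq 2$. Let $\gamma$ be the standard Gaussian measure on the space of $n \times k$ matrices, and put
$$ \cB = \left \{ T \, ; \, \| Tx \| \leq 1 \ \text{for all} \ x \in S^{k-1} \right \}, \qquad V(t) = \gamma( t \cB) \quad (t > 0). $$
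The convex body $\cB$ and the measure $\gamma$ are invariant under $T \mapsto TO$ for every orthogonal $k \times k$ matrix $O$. Recall that $\gamma$ is log-concave: for convex sets $\cC_1,\ldots,\cC_N$ and positive weights $\lambda_i$ that add up to one,
\begin{equation} \gamma \left( \sum_{i=1}^N \lambda_i \cC_i \right) \geq \prod_{i=1}^N \gamma(\cC_i)^{\lambda_i}. \label{eq_logconcave} \end{equation}
In particular, $\log V$ is concave. We first choose a level at which $V$ is steep. Set $\Lambda = mk/(2J)$.

\begin{lemma} There is $t \geq a$ such that $V((1-\eta) t) \leq e^{-\eta \Lambda} V(t)$ for all $0 < \eta < 1$.
\label{lem_level}
\end{lemma}

\begin{proof} Under $\gamma$, the columns of $T$ are independent copies of $Z$. Hence $V(a) \leq e^{-mk}$. The maximum of $\| Tx \|$ over $S^{k-1}$ is at most the sum of the norms of the columns, whose mean is $kM$. Hence $V(2^J a) \geq V(2kM) \geq 1/2$. As $mk \geq 2$, it follows that $V(2^J a) \geq e^{mk/2} V(a)$. One of the numbers $t = a, 2a, \ldots, 2^{J-1} a$ therefore satisfies $V(2t) \geq e^{\Lambda} V(t)$. By concavity,
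$$ \log V(t) - \log V((1-\eta) t) \geq \eta \left( \log V(2t) - \log V(t) \right) \geq \eta \Lambda. \qedhere $$
\end{proof}

Fix such a $t$, and let $\mu$ be the measure $\gamma$ conditioned on $t \cB$. For $0 < r \leq 1$ let $x_1,\ldots,x_N$ be a maximal $r$-separated subset of $S^{k-1}$. The caps
$$ S_i = \{ x \in S^{k-1} \, ; \, |x - x_i| \leq r \} \qquad \qquad (i=1,\ldots,N) $$
cover the sphere. The open balls of radius $r/2$ around the $x_i$ are disjoint and lie in a spherical shell of width $r$, so
\begin{equation} N \leq (2/r+1)^k - (2/r-1)^k \leq 2k (3/r)^{k-1} \leq (12/r)^{k-1}. \label{eq_net} \end{equation}
The next lemma is the averaging argument of \cite{KM}, applied to a whole cap and to the Gaussian measure.

\begin{lemma} For $0 < \delta < 1$ and $1 \leq i \leq N$, the set
$$ \cC_i = \left \{ T \in t \cB \, ; \, \| Tx \| \leq (1-\delta) t \ \text{for all} \ x \in S_i \right \} $$
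satisfies $\mu(\cC_i) \leq \exp(-\Lambda \delta / N)$.
\label{lem_coarse}
\end{lemma}

\begin{proof} The sets $\cC_i$ are convex. They all have the same Gaussian measure, since the caps are rotations of one another. Let $T_i \in \cC_i$ for $i=1,\ldots,N$. Any $x \in S^{k-1}$ belongs to at least one cap, and so
$$ \left \| \frac{1}{N} \sum_{i=1}^N T_i x \right \| \leq \frac{(N-1) t + (1-\delta) t}{N} = \left(1 - \frac{\delta}{N} \right) t. $$
Thus $N^{-1} \sum_i \cC_i \subseteq (1 - \delta/N) t \cB$. By (\ref{eq_logconcave}) we have $\gamma(\cC_i) \leq V((1-\delta/N) t)$, and it remains to apply Lemma \ref{lem_level}.
\end{proof}

The event $t\cB$ may have an extremely small probability. Nevertheless, Schechtman's estimate \cite{S89} survives the conditioning with no loss at all. We use the following standard fact: if $z$ is a standard Gaussian vector conditioned on a convex body, and $F$ is a $1$-Lipschitz function, then
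\begin{equation} \PP( |F(z) - \EE F(z)| \geq u ) \leq 2 e^{-u^2/2} \qquad \qquad (u > 0). \label{eq_conc} \end{equation}
It follows from Gaussian concentration and Caffarelli's contraction theorem \cite{Caf}.

\begin{lemma} For distinct $x, y \in S^{k-1}$ and $u > 0$,
$$ \mu \left \{ T \, ; \, \big| \| Tx \| - \| Ty \| \big| \geq u |x-y| \right \} \leq 2 e^{-u^2/2}. $$
\label{lem_fine}
\end{lemma}

\begin{proof} The vectors $p = (x+y)/2$ and $w = (x-y)/2$ are orthogonal. Let $T$ have law $\mu$, and condition on the restriction of $T$ to $w^{\perp}$. This fixes $Tp$. The remaining vector $z = Tw / |w|$ is a standard Gaussian vector conditioned on a section of $t \cB$, which is almost surely a convex body in $\RR^n$. This body is centrally symmetric. Indeed, replacing $z$ by $-z$ amounts to composing $T$ with the reflection in $w^{\perp}$, and this preserves $t\cB$. Now,
$$ \| Tx \| - \| Ty \| = \big \| Tp + |w| z \big \| - \big \| Tp - |w| z \big \|. $$
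The right-hand side is an odd function of $z$, so its conditional mean vanishes. Its Lipschitz constant is at most $2|w| = |x-y|$. Apply (\ref{eq_conc}), and integrate over the restriction of $T$ to $w^{\perp}$.
\end{proof}

Each cap $S_i$ lies in a $k$-dimensional ball of radius $r$, so its entropy integral is at most $C r \sqrt{k}$. By Lemma \ref{lem_fine} and the tail form of Dudley's inequality \cite[Theorem 8.1.6]{V}, for all $u > 0$,
\begin{equation} \mu \left \{ T \, ; \, \max_{x,y \in S_i} \big( \| Tx \| - \| Ty \| \big) > C r (\sqrt{k} + u) \right \} \leq 2 e^{-u^2}. \label{eq_dudley} \end{equation}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Put $s = (m/(aJ))^{1/k}$. We need to show that $\eps(X,k) \leq C_\alpha s^{-\alpha} \sqrt{k} / a$. If $s \leq 100$, this follows from Theorem \ref{thm_milman}, since $d \geq M^2 \geq a^2/4$. Assume that $s > 100$, and choose
$$ r = \frac{12 \log s}{s} < 1. $$
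By (\ref{eq_net}) we have $N \leq (s / \log s)^{k-1}$, and hence $\log(8N) \leq k \log s$. We use (\ref{eq_dudley}) with $u^2 = k \log s$ and take a union bound over the caps. With $\mu$-probability at least $3/4$, the oscillation of $\| Tx \|$ on every cap is at most
$$ \omega = C_1 r \sqrt{k \log s}, $$
where we may assume that $C_1 \geq 1$. Set $\delta = \omega / a$. Then $\delta \geq r/a$, and
$$ \frac{\Lambda \delta}{N} \geq \frac{mk}{2J} \cdot \frac{12 \log s}{as} \cdot \left( \frac{\log s}{s} \right)^{k-1} = 6k (\log s)^k \geq \log (4N). $$
If $\delta < 1/2$, then Lemma \ref{lem_coarse} shows that with $\mu$-probability at least $3/4$, every cap contains a point $y$ with $\| Ty \| > (1-\delta) t$. Pick $T \in t \cB$ in the intersection of the two events. Since $t \geq a$,
$$ t \geq \| Tx \| \geq (1-\delta) t - \omega \geq (1 - 2 \delta) t \qquad \qquad (x \in S^{k-1}). $$
The map $T/t$ shows that $\eps(X,k) \leq 2 \delta$, an inequality which is trivial if $\delta \geq 1/2$. Finally,
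$$ 2 \delta = 24 C_1 \frac{\sqrt{k}}{a} \cdot \frac{\log^{3/2} s}{s} \leq C_\alpha \frac{\sqrt{k}}{a} \cdot s^{-\alpha}. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Normalize so that $b = 1$ and $d = M^2$. We may assume that $d \geq 8$, because $\eps(X,k) \leq 1$. By Gaussian concentration, $\PP(\| Z \| \leq M/2) \leq e^{-M^2/8}$. Apply Proposition \ref{prop_main} with $a = M/2$ and $m = M^2/8$. Here $J = \lceil \log_2 (4k) \rceil$ and $m/(aJ) = \sqrt{d}/(4J)$. The theorem follows, since $(4J)^{1/k} \leq C$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm_vr} and \ref{thm_qs}]
Choose coordinates in which the largest ellipsoid inside the unit ball of $X$ is the Euclidean unit ball. Then $\| x \| \leq |x|$ and $M \leq \sqrt{n}$. The Euclidean unit ball has volume at most $(2 \pi e / n)^{n/2}$, and the Gaussian density is at most $(2\pi)^{-n/2}$. Therefore
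$$ \PP( \| Z \| \leq a ) \leq \left( a v \sqrt{e/n} \right)^n = e^{-n} \qquad \text{for} \quad a = e^{-3/2} \sqrt{n} / v. $$
Apply Proposition \ref{prop_main} with this $a$, with $m = n$, and with $\alpha' = (1 + \alpha)/2$ in place of $\alpha$. We have $m/a \geq v \sqrt{n}$ and $J \leq C \log(2k) \log (2v)$. Hence $J^{\alpha'/k} \leq C_\alpha v^{(\alpha' - \alpha)/k}$, and (\ref{eq_vr_up}) follows.

\medskip By Milman's theorem \cite{M85}, any $n$-dimensional space has a quotient of a subspace $Y$, of dimension at least $n/2$, whose Banach--Mazur distance from a Euclidean space is at most $C$. Applying (\ref{eq_vr_up}) to $Y$ gives the upper bound in Theorem \ref{thm_qs}.
\end{proof}

\section{Random norms with no better subspaces}
\label{sec_lower}

Our first example is the sum of a Euclidean norm and a polyhedral norm. If this sum is almost Euclidean on a subspace, then the polyhedral part is close to a difference of two Euclidean norms there. We begin by checking that such an approximation uses many facets.

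\begin{lemma} Let $k \geq 2$, $\delta > 0$ and $0 < \lambda < a_1 \leq \ldots \leq a_k$. Let $A$ be the diagonal matrix with entries $a_i$, and put $\rho(x) = |Ax| - \lambda |x|$. If $\ell_1,\ldots,\ell_N$ are linear functionals on $\RR^k$ with
$$ \max_j |\ell_j(x)| \leq \rho(x) \leq (1+\delta) \max_j |\ell_j(x)| \qquad \qquad (x \in \RR^k), $$
then $N \geq (c/\delta)^{(k-1)/2}$.
\label{lem_facets}
\end{lemma}

\begin{proof} Put $B_i = a_i^2 - \lambda^2$. For $\zeta = (\zeta_2,\ldots,\zeta_k)$ let $x(\zeta) \in \RR^k$ have first coordinate $1$ and $i$-th coordinate $\zeta_i \sqrt{B_1/B_i}$. Writing $\rho(x) = (|Ax|^2 - \lambda^2 |x|^2) / (|Ax| + \lambda |x|)$, we find that
$$ f(\zeta) := \frac{\rho(x(\zeta))}{a_1 - \lambda} = \frac{1 + |\zeta|^2}{\theta \sqrt{1 + Q_1(\zeta)} + (1-\theta) \sqrt{1 + Q_2(\zeta)}}, $$
where $\theta = a_1/(a_1 + \lambda)$ and
$$ Q_1(\zeta) = \sum_{i=2}^k \frac{a_i^2 B_1}{a_1^2 B_i} \zeta_i^2, \qquad \qquad Q_2(\zeta) = \sum_{i=2}^k \frac{B_1}{B_i} \zeta_i^2. $$
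Both $B_i$ and $B_i/a_i^2$ are non-decreasing in $i$, so $Q_1$ and $Q_2$ lie between $0$ and $|\zeta|^2$. It follows that $\nabla^2 f(0) \geq {\rm Id}$, and that on the unit ball the third derivative of $f$, as a trilinear form, is bounded by a universal constant. Thus for some $c_1 > 0$ we have $\nabla^2 f \geq {\rm Id}/2$ and $f \leq 2$ on the ball $\{ |\zeta| \leq c_1 \}$.

\medskip Consider the $2N$ affine functions $h(\zeta) = \pm \ell_j(x(\zeta)) / (a_1 - \lambda)$. All of them satisfy $h \leq f$, and the sets $\{ |\zeta| \leq c_1 \, ; \, f \leq (1+\delta) h \}$ cover the ball. If $\zeta, \zeta'$ lie in one such set and $\zeta''$ is their midpoint, then
$$ (1+\delta) f(\zeta'') \geq (1+\delta) h(\zeta'') \geq \frac{f(\zeta) + f(\zeta')}{2} \geq f(\zeta'') + \frac{|\zeta - \zeta'|^2}{16}. $$
Hence each of the sets has diameter at most $\sqrt{32 \delta}$. Comparing volumes in $\RR^{k-1}$, we obtain $2N \geq (c_1 / \sqrt{32 \delta})^{k-1}$.
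\end{proof}

The polyhedral norm below has a huge number of facets. We move them by small independent amounts, so that no subspace can make use of many more than $nk \log n$ of them.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_vr}]
Set
$$ D = \left \lceil n^{2/(k-1)} \right \rceil \leq n, \qquad \delta = \frac{c_0}{D \log n}, \qquad \lambda = \frac{2}{v-1} \leq 2, $$
where $c_0$ is a small constant to be chosen. Take a $1/2$-net in the unit sphere of every $D$-dimensional coordinate subspace of $\RR^n$, and let $y_1,\ldots,y_K$ be the union of these nets. We may arrange that $4 \leq K \leq (5n)^D$. Let $\xi_1,\ldots,\xi_K$ be independent standard exponential variables, and define
$$ w_j = e^{10 \delta \xi_j}, \qquad H(x) = \max_j w_j |\langle x, y_j \rangle|, \qquad \| x \| = \lambda |x| + H(x). $$
With probability at least $3/4$ we have $\xi_j \leq 2 \log K$ for all $j$, and then $w_j \leq 2$ if $c_0$ is small. We work on this event. By considering the $D$ largest coordinates of $x$,
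\begin{equation} \frac{1}{2} \sqrt{D/n} \, |x| \leq H(x) \leq 2 |x| \qquad \qquad (x \in \RR^n). \label{eq_H} \end{equation}
The distance from $X = (\RR^n, \| \cdot \|)$ to $\ell_2^n$ is thus at most $1 + 2/\lambda = v$. The number
$$ \eps = \frac{\delta}{2 (1 + 2 \lambda \sqrt{n/D})} $$
is at least the right-hand side of (\ref{eq_vr_low}) for a suitable $c$. It therefore suffices to show that on our event, the inequality $\eps(X,k) \leq \eps$ occurs with probability at most $1/4$.

\medskip Suppose that it occurs. Then there are a Euclidean isometry $U: \RR^k \to \RR^n$ and a diagonal matrix $A$, with entries $0 < a_1 \leq \ldots \leq a_k \leq 8$, such that $(1-\eps) |Ax| \leq \| Ux \| \leq |Ax|$ for all $x$. Put $\rho(x) = |Ax| - \lambda |x|$. By (\ref{eq_H}),
$$ 0 \leq \rho(x) - H(Ux) = |Ax| - \| Ux \| \leq 2 \eps \| Ux \| \leq \delta H(Ux). $$
In particular $\rho \geq 1/(2 \sqrt{n})$ on $S^{k-1}$, and $a_1 > \lambda$. Call an index $j$ {\it active} if $(1+\delta) w_j |\langle Ux, y_j \rangle| \geq \rho(x)$ for some $x \in S^{k-1}$. The maximum defining $H(Ux)$ is always attained at an active index. By Lemma \ref{lem_facets}, the number of active indices is at least
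\begin{equation} N_0 = (c/\delta)^{(k-1)/2} \geq (c/c_0)^{(k-1)/2} \, n \log n. \label{eq_N0} \end{equation}

Next we discretize. Let $\cN$ be a fixed net, of mesh $\delta/(100 \sqrt{n})$ in the Euclidean operator norm, in the set of pairs consisting of an isometry and a diagonal matrix with entries in $[0,8]$. We may take
\begin{equation} \log |\cN| \leq C nk \log (n/c_0). \label{eq_netsize} \end{equation}
Let $(U',A') \in \cN$ approximate $(U,A)$, and put $\rho'(x) = |A'x| - \lambda |x|$. For $x \in S^{k-1}$, passing to the new pair changes $\rho(x)$ by at most $\delta \rho(x)/50$, and it changes each $w_j \langle Ux, y_j \rangle$ by at most $\delta \rho(x)/25$. So $\rho'$ is positive on the sphere, and the numbers
$$ m_j = \max_{x \in S^{k-1}} \frac{|\langle U'x, y_j \rangle|}{\rho'(x)} $$
satisfy
\begin{equation} w_j m_j \leq e^{\delta} \ \ \text{for all } j, \qquad \qquad w_j m_j \geq e^{-2 \delta} \ \ \text{for at least } N_0 \text{ indices } j. \label{eq_event} \end{equation}

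For a fixed element of $\cN$ with $\rho'$ positive on the sphere, the numbers $m_j$ are not random. Condition on the set $S = \{ j \, ; \, w_j m_j \geq e^{-2\delta} \}$. The $\xi_j$ remain independent. By the lack of memory of the exponential law, each $j \in S$ satisfies $w_j m_j \leq e^{\delta}$ with conditional probability at most $3/10 < 1/e$. Hence (\ref{eq_event}) has probability at most $e^{-N_0}$. Since $k \geq 3$, it follows from (\ref{eq_N0}) and (\ref{eq_netsize}) that $|\cN| e^{-N_0} \leq 1/4$ when $c_0$ is a sufficiently small universal constant.
\end{proof}

A quotient map may smooth out the facets of the preceding example. For Theorem \ref{thm_qs} we perturb the Euclidean norm by a Gaussian polynomial instead. The point is that the restriction of this polynomial to the orthogonal complement of the kernel appears in the quotient norm as an independent summand.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_qs}]
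We may assume that $n$ exceeds a large constant. For bounded $n$ the space $\ell_\infty^n$ will do, by compactness, since all quotients of its subspaces are polyhedral.

\medskip Put $s = n^{-3/(k-1)}/10$, and let $x_1,\ldots,x_N \in S^{k-1}$ be a maximal collection with $|x_i \pm x_j| \geq s$ for $i \neq j$. The caps of radius $s$ around the points $\pm x_i$ cover the sphere, and each has normalized measure at most $s^{k-1}$. Hence $N \geq 2^k n^3$. Let $p$ be the least even integer with $p \geq 6 s^{-2} \log n$. Then
\begin{equation} p \leq C n^{6/(k-1)} \log n, \qquad \qquad 0 \leq \langle x_i, x_j \rangle^p \leq (1 - s^2/2)^p \leq n^{-3} \quad (i \neq j). \label{eq_p} \end{equation}
Let $\Xi$ be a standard Gaussian vector in $(\RR^n)^{\otimes p}$, and set $G(x) = \langle \Xi, x^{\otimes p} \rangle$, so that $\EE G(x) G(y) = \langle x, y \rangle^p$. For unit vectors $x,y$ we have $\EE (G(x) - G(y))^2 \leq \min \{ 2, p |x-y|^2 \}$. By Dudley's inequality, with probability at least $1/2$,
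\begin{equation} \max_{|x| = 1} |G(x)| \leq L := C_2 \sqrt{n \log n}, \label{eq_sup} \end{equation}
where $C_2 \geq 1$. Define $\eta = 1/(2pL)$ and $\Phi(x) = |x|^p + \eta G(x)$.

\medskip Suppose that (\ref{eq_sup}) holds. By Banach's theorem \cite{Ban}, a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. So the Hessian of $G$ at $x$ has norm at most $p(p-1) L |x|^{p-2}$. The Hessian of $|x|^p$ is at least $p |x|^{p-2} \, {\rm Id}$. Therefore $\Phi$ is convex. It is also even and $p$-homogeneous, with $|x|^p/2 \leq \Phi(x) \leq 3 |x|^p/2$. Thus $\| x \| = \Phi(x)^{1/p}$ is a norm, and $X = (\RR^n, \| \cdot \|)$ is $2$-isomorphic to $\ell_2^n$.

\medskip For an orthogonal $n \times n$ matrix $O$ and an integer $0 \leq f \leq n-k$, write
$$ \varphi_{O,f}(x) = \inf_{z \in \RR^f} \Phi( O(x,z,0) ) \qquad \qquad (x \in \RR^k). $$
Every $k$-dimensional quotient of a subspace of $X$ is isometric to $\RR^k$ with one of the norms $\varphi_{O,f}^{1/p}$. Under (\ref{eq_sup}) we have $1/2 \leq \varphi_{O,f} \leq 3/2$ on $S^{k-1}$. Set
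$$ \tau = \frac{\sqrt{k}}{10}, \qquad \qquad \eps = \frac{\tau \eta}{C_3 \, p}, $$
where $C_3$ is a large constant. Note that $p \eps \leq 1/C_3$, and that by (\ref{eq_p}),
$$ \eps \geq c \sqrt{k/n} \cdot n^{-12/(k-1)} / \log^3 n. $$

Assume that (\ref{eq_sup}) holds and that $\eps_{QS}(X,k) \leq \eps$. Then there are $O$, $f$ and a $k \times k$ matrix $A$ of norm at most $4$ with $(1-\eps) |Ax| \leq \varphi_{O,f}(x)^{1/p} \leq |Ax|$ for all $x$. Replace $O$ and $A$ by elements of fixed $\eps$-nets in the operator norm. This changes the norm $\| O \cdot \|$, and hence also $\varphi_{O,f}^{1/p}$, by a relative error of at most $4 \eps$. For the new triple we therefore have $|\varphi_{O,f}(x)^{1/p} - |Ax|| \leq C \eps$ on $S^{k-1}$. Taking $p$-th powers and choosing $C_3$ large, we obtain
\begin{equation} \big| \varphi_{O,f}(x_i) - |A x_i|^p \big| \leq C p \eps \leq \tau \eta \qquad \qquad (i=1,\ldots,N). \label{eq_flat} \end{equation}
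The number of triples $(O,f,A)$ that come from the nets is at most $\exp(C n^2 \log n)$.

\medskip It remains to bound the probability of (\ref{eq_flat}) for one fixed triple. By rotational invariance we may take $O = {\rm Id}$ and regard $\RR^k$ as a subspace of $\RR^n$. Then
$$ \varphi_{O,f}(x) = \eta G(x) + \psi(x), \qquad \psi(x) = \inf_z \left \{ |x+z|^p + \eta \left \langle \Xi, (x+z)^{\otimes p} - x^{\otimes p} \right \rangle \right \}, $$
where $z$ ranges over a subspace orthogonal to $\RR^k$. The tensors $(x+z)^{\otimes p} - x^{\otimes p}$ are orthogonal to $(\RR^k)^{\otimes p}$. Hence $\psi$ is independent of the restriction of $G$ to $\RR^k$. Conditionally on $\psi$, the event (\ref{eq_flat}) is either empty or else it says that the centered Gaussian vector $(G(x_i))_{i \leq N}$ lies in a translate of $[-\tau,\tau]^N$. By Anderson's inequality, its probability is at most $\PP( \max_i G(x_i) \leq \tau )$.

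\medskip Let $g_0,\ldots,g_N$ be independent standard Gaussian variables. By (\ref{eq_p}) and Slepian's inequality,
\begin{align*} \PP \left( \max_i G(x_i) \leq \tau \right) & \leq \PP \left( \sqrt{1 - n^{-3}} \, \max_{1 \leq i \leq N} g_i + n^{-3/2} g_0 \leq \tau \right) \\ & \leq \PP \left( g_0 \leq -\tau n^{3/2} \right) + \PP( g_1 \leq 3 \tau )^N \leq 2 e^{-n^3/100}. \end{align*}
In the last step we used that $\PP(g_1 > 3 \tau) \geq 2^{-k}$ and $N \geq 2^k n^3$. For large $n$, the union bound over all triples gives a probability smaller than $1/2$. So there is an outcome for which (\ref{eq_sup}) holds and $\eps_{QS}(X,k) > \eps$.
\end{proof}

{\bf Remark.} The map $T$ that we construct need not be a multiple of a Euclidean isometry, so our sections are close to ellipsoids rather than to balls. An ellipsoid of dimension $2k-1$ has a spherical central section of dimension $k$, see \cite{Dv}. Consequently, Theorem \ref{thm_main} and inequality (\ref{eq_vr_up}) remain true, with $\alpha/2$ in place of $\alpha$, when the norm on the subspace is required to be close to a multiple of a prescribed Euclidean norm.

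\end{document}
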